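# The optimal induction theorem for the K-theory of the orbit category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Yalçın proved that $K_0$ of the $p$-orbit category of a finite group, over $\mathbb Z_p$ or $\mathbb F_p$, is rationally computable from $p$-hypoelementary subgroups. We determine the optimal denominator in this theorem for every finite group, by an explicit formula. The same denominator works in all degrees and for all algebras over the base ring. It is also the optimal denominator in the Conlon–Dress theorem, for which Hambleton and Yalçın had suggested a different value. The main step is a formula for the Artin exponent of a finite group over an arbitrary field, at every prime other than the characteristic. We also find the smallest family that computes these K-groups integrally.

## 1. Introduction

Let $G$ be a finite group, $p$ a prime and $k$ a field of characteristic $p$. Let $R$ be either $k$ or a complete discrete valuation ring with residue field $k$. A *family* is a set of subgroups of $G$ closed under conjugation and passage to subgroups.

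For $H\le G$, let $\mathrm{Or}_{\mathcal F}H$ be the category of $H$-orbits with isotropy in a family $\mathcal F$. We write $\Gamma_H$ when $\mathcal F$ consists of the $p$-subgroups. For a ring $\Lambda$ and $n\in\mathbb Z$, let $K_n(\Lambda\Gamma_H)$ be the K-theory of finitely generated projective $\Lambda\Gamma_H$-modules. Let $\widetilde K_0$ be $K_0$ modulo the classes of free modules. Let $A(RH)$ be the Green ring of $RH$-lattices. Finally, $\mathcal H$ is the family of *$p$-hypoelementary* subgroups, those $H$ for which $H/O_p(H)$ is cyclic.

Given a Mackey functor $M$ and a family $\mathcal X$, put $X=\coprod_{H\in\mathcal X}G/H$ and form the Amitsur complexes
$$0\to M(*)\to M(X)\to M(X^2)\to\cdots,\qquad \cdots\to M(X^2)\to M(X)\to M(*)\to0 .$$
We say $M$ is *computable from* $\mathcal X$ if both are exact. An integer $e\ge1$ is a *denominator* for $(M,\mathcal X)$ if it annihilates all their homology. In that case $e$ annihilates the kernels and cokernels of both maps
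$$\operatorname{colim}_{H\in\mathcal X}M(H)\to M(G)\to\lim_{H\in\mathcal X}M(H).$$

### Previous results

- Hambleton and Yalçın [HY, Theorem 2.4] proved that $K_0(R\Gamma_-)\otimes\mathbb Q$ and $\widetilde K_0(R\Gamma_-)\otimes\mathbb Q$ are computable from $\mathcal H$, for $R=\mathbb Z_p$ or $\mathbb F_p$. They deduced integral computability from the subgroups $H$ with $H/O_p(H)$ hyperelementary.
- Their proof uses the theorem of Conlon and Dress [C, D] that $A(RG)\otimes\mathbb Q$ is induced from $\mathcal H$. In [HY, Remark 4.5] they suggest that Oliver's integer $m_p(G)$ [O1] is the optimal denominator in that theorem.
- Exact denominators in Artin's theorem for rational representations go back to Lam [La] and Yamauchi [Y]. Oliver [O2, Chapter 5] studied the complex Artin cokernel. I know of no earlier formula, valid for all finite groups, over $\mathbb C$ or in positive characteristic.
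- Sin [Si] proved a Brauer induction theorem and its converse for the Green ring over sufficiently large coefficient rings. Over any $k$, Raggi-Cárdenas and Romero [RR] found the minimal induction family for the trivial source ring. Thévenaz had predicted the same answer for the full Green ring, and [RR] proves this except for one class of groups.
- Induction for higher K-groups of group rings is treated in [BL], and for modular group algebras in [V, M]. Calle, Chan and Mejia [CCM] construct a genuine $G$-spectrum from the K-theory of orbit categories, with a splitting like Lück's [Lü].

### The formula

Let $m$ be the $p'$-part of $|G|$. Let $\Delta\le(\mathbb Z/m)^\times$ be the image of $\mathrm{Gal}(k(\mu_m)/k)$; for $k=\mathbb F_p$ it is generated by $p$. Call $s\in G$ *regular* if $s^m=1$. For such $s$ put
$$s^\Delta=\{s^\delta:\delta\in\Delta\},\qquad N(s)=\{g\in G: gsg^{-1}\in s^\Delta\},\qquad \nu_G(s)=[N(s):C_G(s)].$$

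Let $q\ne p$ be a prime. A *$q$-pair* $(s,D)$ consists of a regular element $s$ of order prime to $q$ and a cyclic $q$-subgroup $D\le C_G(s)$, possibly trivial. Write $\Phi D$ for the subgroup of index $q$ in $D\neq1$. We attach three invariants to a $q$-pair.

- $N(s,D)=N(s)\cap N_G(D)$.
- $u(s,D)$ is the number of $q$-elements $x\in C_G(s)$ such that $x\in D$ or $D\le\langle x\rangle$.
- $h(s,1)=0$. For $D\ne1$, let $E$ be a cyclic $q$-group with $D<E\le C_G(s)$, and let $\tau_E$ be the automorphism $x\mapsto x^{1+[E:D]}$ of $E/\Phi D$. Consider the maps $x\mapsto gx^\delta g^{-1}$, with $g\in N_G(E)$ and $\delta\in\Delta$, that fix $s$. Call $E$ *critical* if one of these maps induces $\tau_E$, but none with $g=1$ does. Then $h(s,D)$ is the largest number of terms in a chain of critical subgroups.

Define $d_k(G)$ by its valuations:
$$v_p(d_k(G))=\max_{s\text{ regular}}v_p(\nu_G(s)),\tag{1}$$
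$$v_q(d_k(G))=\max_{q\text{-pairs }(s,D)}\Big(v_q|N(s,D)|-v_q(u(s,D))-h(s,D)\Big)\qquad(q\ne p).\tag{2}$$
Taking $s=1$ and $D$ maximal shows that (2) is nonnegative. Thus $d_k(G)$ is a divisor of $|G|$.

### Results

**Theorem A.** *For every $R$-algebra $\Lambda$ and every $n\in\mathbb Z$, the integer $d_k(G)$ is a denominator for $(K_n(\Lambda\Gamma_-),\mathcal H)$. It is also a denominator for $\widetilde K_0(R\Gamma_-)$ and $A(R-)$.*

*It is optimal: the cokernel of induction from $\mathcal H$ has exponent exactly $d_k(G)$ for each of*
$$K_0(R\Gamma_G),\qquad\widetilde K_0(R\Gamma_G),\qquad A(RG),\qquad K_n(R[t_1^{\pm1},\dots,t_n^{\pm1}]\Gamma_G)\quad(n\ge1).$$

So $\mathbb Q$ can be replaced by a subring in the Hambleton–Yalçın theorem exactly when $d_k(G)$ is invertible in that subring. Section 6 shows that neither of $d_{\mathbb F_p}(G)$ and $m_p(G)$ need divide the other.

In the next theorem $k$ may also have characteristic zero, in which case we put $m=|G|$. Let $I_k(G)\subseteq G_0(kG)$ be the ideal of classes induced from cyclic subgroups of order dividing $m$. The *Artin exponent* $a_k(G)$ is the order of $1$ modulo $I_k(G)$.

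**Theorem B.** *For every field $k$ and every prime $q\neq\operatorname{char}k$, the valuation $v_q(a_k(G))$ is the right side of (2).*

Return to characteristic $p$, and let $q$ be any prime, possibly $p$. A group $\langle s\rangle\rtimes S$ is *$k$-elementary for $q$* if $s$ has order prime to $pq$, $S$ is a $q$-group, and every conjugate of $s$ lies in $s^\Delta$. Let $\mathcal D_q$ be the family of $H\le G$ having a normal $p$-subgroup with such a quotient. These are the *$k$-Dress groups* of [RR].

**Theorem C.** *For a family $\mathcal X$ and a prime $q$, the following are equivalent.*

1. *$\mathcal X\supseteq\mathcal D_q$.*
2. *$K_n(\Lambda\Gamma_-)_{(q)}$ is computable from $\mathcal X$ for all $n$ and all $R$-algebras $\Lambda$.*
3. *$K_0(R\Gamma_G)_{(q)}$ is generated by induction from $\mathcal X$.*
4. *$A(RG)_{(q)}$ is generated by induction from $\mathcal X$.*

*Hence the same equivalences hold without localization, with $\bigcup_q\mathcal D_q$ in place of $\mathcal D_q$.*

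In particular, $A(kG)$ fails to be induced from proper subgroups exactly when $G$ is $k$-Dress. This includes the case $q=p$ of Thévenaz's prediction, which was left open in [RR].

Finally, the qualitative theorem of [HY] needs no hypothesis on the ring or the family. Call $H$ *$\mathcal F$-by-cyclic* if it has a normal subgroup in $\mathcal F$ with cyclic quotient. Define *$\mathcal F$-by-hyperelementary* similarly.

**Theorem D.** *For every ring $\Lambda$, family $\mathcal F$ and $n\in\mathbb Z$, the functor $K_n(\Lambda\mathrm{Or}_{\mathcal F}-)$ is computable from the $\mathcal F$-by-hyperelementary subgroups. After inverting $|G|$, it is computable from the $\mathcal F$-by-cyclic subgroups.*

Section 2 combines standard ideas of Swan, Dress and Lück. The main new argument is in Section 3.

## 2. The Mackey functors

Fix a family $\mathcal F$ and a ring $\Lambda$. For a finite $G$-set $X$, let $\mathcal C_X$ be the category of $G$-maps $x:G/Q\to X$ with $Q\in\mathcal F$. Thus $\mathcal C_{G/H}\simeq\mathrm{Or}_{\mathcal F}H$. Let $\mathcal P_\Lambda(X)$ be the category of finitely generated projective contravariant $\Lambda\mathcal C_X$-modules.

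A finite $G$-set $T$ over $X$, with isotropy in $\mathcal F$, defines a free module $\Lambda[T]$. Its value at $x$ has as basis the lifts of $x$ to $T$. The objects of $\mathcal P_\Lambda(X)$ are the summands of these modules.

For $f:X\to Y$ put
$$(f^*M)(x)=M(fx),\qquad (f_!M)(y)=\bigoplus_{fx=y}M(x).$$
These functors send $\Lambda[T]$ to $\Lambda[T\times_YX]$ and $\Lambda[T]$ respectively, and satisfy base change for pullback squares. Hence $X\mapsto K_n\mathcal P_\Lambda(X)$ is a Mackey functor, with the usual induction and restriction.

Everything below is natural in $\Lambda$. By the fundamental theorem of K-theory, $K_{n-1}$ for $\Lambda$ is a natural summand of $K_n$ for $\Lambda[t^{\pm1}]$. So it suffices to treat $n\ge0$.

Put $W_Q=N_G(Q)/Q$. The objects $G/Q\to X$ form the transport groupoid $X^Q/\!/W_Q$. Lück's splitting theorem [Lü, 10.34] says that the left Kan extensions $E_Q$ from these groupoids induce an isomorphism
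$$\bigoplus_{(Q),\ Q\in\mathcal F}K_n(\Lambda[X^Q/\!/W_Q])\xrightarrow{\ \cong\ }K_n\mathcal P_\Lambda(X),\tag{3}$$
where the sum is over conjugacy classes. For general $\Lambda$, this is the theorem that a block triangular matrix ring has the K-theory of its block diagonal [BK]. Since $f_!$ is also a left Kan extension, (3) commutes with $f_!$. It need not commute with $f^*$.

**Proof of Theorem D.** We use the following classical result [Sw, D, BL]. Let $W$ be a finite group and $Y$ a finite $W$-set in which each hyperelementary subgroup has a fixed point. Then the Amitsur complexes of $K_n(\Lambda[-])$ for $Y$ are exact. After inverting $|W|$, fixed points for the cyclic subgroups suffice.

Let $\mathcal E\subseteq\mathcal F$ be a subfamily and $M_{\mathcal E}$ its K-theory Mackey functor. Choose $Q$ maximal in $\mathcal E$, and remove its conjugates to obtain $\mathcal E'$. By the Yoneda lemma, the projectives for $\mathcal E'$ identify with the summands of those $\Lambda[T]$ for $\mathcal E$ with isotropy in $\mathcal E'$. This identification respects $f_!$ and $f^*$.

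Restriction to $X^Q/\!/W_Q$ also respects $f_!$ and $f^*$. It preserves projectives, because maximality of $Q$ makes $T^Q$ a free $W_Q$-set. It kills the projectives for $\mathcal E'$ and is left inverse to $E_Q$. By (3) we get an exact sequence of Mackey functors
$$0\to M_{\mathcal E'}\to M_{\mathcal E}\to\big(X\mapsto K_n(\Lambda[X^Q/\!/W_Q])\big)\to0 .$$

Let $X$ be the $G$-set associated with either family in the theorem. The Amitsur complexes of the last term are those of the $W_Q$-set $X^Q$, to which the classical result applies. The theorem follows by induction on $|\mathcal E|$, starting with the empty family. ∎

From now on $\mathcal F$ is the family of $p$-subgroups. Put
$$\mathrm{Cok}(\mathcal X)=\operatorname{coker}\Big(\bigoplus_{H\in\mathcal X}K_0(R\Gamma_H)\to K_0(R\Gamma_G)\Big).$$
Reduction gives $K_0(RW)\cong K_0(kW)$ for every finite group $W$. So (3) gives
$$\mathrm{Cok}(\mathcal X)\cong\bigoplus_{(Q)}\Big(K_0(kW_Q)\Big/\sum_{Q\trianglelefteq H\in\mathcal X}\mathrm{Ind}_{H/Q}^{W_Q}K_0(k[H/Q])\Big).\tag{4}$$
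In particular this group is finitely generated.

**Proposition 2.1.** *If $e\ge 1$ annihilates $\mathrm{Cok}(\mathcal X)$, then $e$ is a denominator for $(M,\mathcal X)$ when $M$ is $\widetilde K_0(R\Gamma_-)$, $A(R-)$, or $K_n(\Lambda\Gamma_-)$ for an $R$-algebra $\Lambda$.*

*Proof.* The objectwise tensor product satisfies $R[T]\otimes_R\Lambda[T']=\Lambda[T\times_XT']$. It therefore pairs $K_0\mathcal P_R(X)$ with $K_n\mathcal P_\Lambda(X)$. The formulas for $f^*$ and $f_!$ show that the pairing commutes with $f^*$ and satisfies both projection formulas.

The constant $\mathbb Z_p\Gamma_G$-module has a finite resolution by finitely generated projectives. This is the orbit category form of Rim's theorem ([HPY]; see [HY, Example 2.1]). The resolution is objectwise split, so extending scalars gives such a resolution $P_\bullet\to\underline R$. Put $\varepsilon=\sum(-1)^i[P_i]\in K_0(R\Gamma_G)$.

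For $L\in\mathcal P_\Lambda(Y)$, pull this resolution back to $Y$ and tensor with $L$. The result is a bounded exact complex of projectives $P_\bullet\otimes L\to L$, natural in $L$. By Quillen's additivity theorem, $\varepsilon$ acts as the identity on $K_n\mathcal P_\Lambda(Y)$.

The action descends to $\widetilde K_0(R\Gamma_-)$. Indeed, $RW$ is local when $W$ is a $p$-group, so (3) shows that the free classes span exactly the ideal induced from $p$-subgroups.

Evaluation at the free orbit is a multiplicative map of Mackey functors $K_0(R\Gamma_-)\to A(R-)$. Over the orbit category of a Sylow $p$-subgroup $S$, the module $\underline R$ is free and the resolution splits. Hence its evaluation is contractible over $RS$, and by averaging also over $RG$. So $\varepsilon$ maps to $[R]$ and acts as the identity on $A(R-)$.

Now let $X=\coprod_{H\in\mathcal X}G/H$. By hypothesis, $e\varepsilon$ is the image of some $a\in K_0\mathcal P_R(X)$. In each of the three cases, base change and the projection formula give
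$$e\,x=(\mathrm{pr}_Y)_!\big(\mathrm{pr}_X^*a\cdot\mathrm{pr}_Y^*x\big)\qquad(x\in M(Y)).$$
Thus $e\cdot\mathrm{id}_M$ factors through the Mackey functor $M(X\times-)$. The diagonal of $X$ gives contractions of both Amitsur complexes of that functor. ∎

## 3. The Artin exponent: proof of Theorem B

In this section $k$ is any field and $q\ne\operatorname{char}k$. Let $\mathcal O$ be the unramified extension of $\mathbb Z_q$ obtained by adjoining the $m$-th roots of unity of order prime to $q$.

Ordinary or Brauer characters embed $\mathcal O\otimes G_0(kG)$ in the space of $\overline{\mathbb Q}_q$-valued functions on the regular elements. Put $I=\mathcal O\otimes I_k(G)$. Since $\mathcal O$ is faithfully flat over $\mathbb Z_{(q)}$, we must find the least $r\ge0$ with $q^r\mathbf 1\in I$.

We expand $\mathbf 1$ in certain elements $z_{s,D}\in I$. We then determine how divisible these are in $I$, and construct functionals that separate them.

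### Step 1. Generators of $I$

The group $\widetilde G=G\times\Delta$ acts on regular elements by $x\mapsto gx^\delta g^{-1}$, and hence acts linearly on functions. Write $\bar f$ for the average of $f$ over $\widetilde G$.

Let $\Omega$ be the set of triples $\omega=(s,E,\lambda)$, where $(s,E)$ is a $q$-pair and $\lambda$ is a linear character of $E$. Define $\phi_\omega$ to vanish outside $sE$, and put
$$\phi_\omega(sx)=\lambda(x)/|E|\qquad(x\in E).$$
The group $\widetilde G$ acts on $\Omega$, with $\gamma\phi_\omega=\phi_{\gamma\omega}$. For $E\ne1$, orthogonality gives
$$\phi_{s,\Phi E,\mu}=\sum_{\lambda|_{\Phi E}=\mu}\phi_{s,E,\lambda}.\tag{5}$$

We claim that $I$ is spanned over $\mathcal O$ by the functions
$$y_\omega=|G|\,|\Delta\omega|\,\bar\phi_\omega .$$
Let $C=C'\times E$ be a cyclic subgroup of order dividing $m$, with Sylow $q$-subgroup $E$. The $\mathcal O$-span of its linear characters has the basis $|E|\phi_{s,E,\lambda}$, with $s\in C'$, and $\Delta$ permutes this basis. The ring $G_0(kC)$ consists of the $\Delta$-invariant virtual characters. So the orbit sums form a basis of $\mathcal O\otimes G_0(kC)$.

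Induction is $f\mapsto|C|^{-1}\sum_{g\in G}gf$. It sends the orbit sum belonging to $\omega$ to $y_\omega/|C'|$. Since $|C'|$ is a unit and every $\omega$ occurs for some $C$, the claim follows.

### Step 2. An expansion of $\mathbf 1$

Put $\psi_{s,1}=\phi_{s,1,1}$, and $\psi_{s,D}=\phi_{s,D,1}-\phi_{s,\Phi D,1}$ for $D\ne1$. We claim that
$$\mathbf 1=\sum_{(s,D)}u(s,D)\,\psi_{s,D}.\tag{6}$$

Fix $(s,D)$, and let $E_1,\dots,E_j$ be the cyclic $q$-subgroups of $C_G(s)$ containing $D$ with index $q$. Counting the $x$ with $\langle x\rangle>D$ gives
$$u(s,D)-|D|=\sum_{i}\big(u(s,E_i)-|D|\big).$$
So the coefficient of $\phi_{s,D,1}$ on the right of (6) is $(1-j)|D|$. Now $|D|\phi_{s,D,1}$ is the indicator function $1_{sD}$. The terms with a given $s$ therefore sum to
$$1_{\{s\}}+\sum_{E\ne1}(1_{sE}-1_{s\Phi E}).$$
This is the indicator function of the elements with $q'$-part $s$, which proves (6).

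Put $z_{s,D}=|G|\,|s^\Delta|\,\bar\psi_{s,D}$. Since $\Delta$ preserves every cyclic $q$-subgroup,
$$z_{s,1}=y_{s,1,1},\qquad z_{s,D}=y_{s,D,1}-y_{s,\Phi D,1}\quad(D\ne1).\tag{7}$$
The $\widetilde G$-orbit of $(s,D)$ has $|s^\Delta|\,[G:N(s,D)]$ elements. Averaging (6) gives
$$\mathbf 1=\sum_{\widetilde G\text{-orbits of }(s,D)}\frac{u(s,D)}{|N(s,D)|}\,z_{s,D}.\tag{8}$$
In particular $a_k(G)$ is finite.

**Lemma 3.1.** *Let $(s,D)$ be a $q$-pair and $h=h(s,D)$.*

*(a) We have $z_{s,D}\in q^hI$.*

*(b) There is a linear functional $\ell$ such that $\ell(I)\subseteq\mathcal O$, $\ell(z_{s,D})\in q^h\mathcal O^\times$, and $\ell(z_{s',D'})=0$ for all pairs outside the orbit of $(s,D)$.*

Given the lemma, (8) shows that $q^r\mathbf 1\in I$ if and only if
$$r+v_q(u(s,D))-v_q|N(s,D)|+h(s,D)\ge0\quad\text{for all }(s,D).$$
Sufficiency follows from (a) and necessity from (b). This is Theorem B. It remains to prove the lemma.

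### Step 3. Proof of (a)

The case $D=1$ follows from (7), so let $D\ne1$. Consider the cyclic $q$-groups $E$ with $D\le E\le C_G(s)$. Put
$$\Omega_E=\{(s,E,\lambda):\ker\lambda=\Phi D\}.$$
The group $\mathrm{Aut}(E/\Phi D)$ acts simply transitively on $\Omega_E$. The stabilizer $\widetilde G_E$ of $(s,E)$ acts through this group, and contains the stabilizer $\Delta_s$ of $s$ in $\Delta$. For $\omega\in\Omega_E$, the number
$$b_E:=|\Delta\omega|=|s^\Delta|\cdot\big|\text{image of }\Delta_s\text{ in }\mathrm{Aut}(E/\Phi D)\big|$$
is independent of $\omega$. The ratio $b_D/|s^\Delta|$ divides $q-1$.

Suppose $E>D$. The kernel of $\mathrm{Aut}(E/\Phi D)\to\mathrm{Aut}(\Phi E/\Phi D)$ has order $q$ and is generated by $\tau_E$. So the fibres of the restriction map $\rho:\Omega_E\to\Omega_{\Phi E}$ are the $\langle\tau_E\rangle$-orbits. Averaging (5) gives three cases.

- **Type I:** $\Delta_s$ induces $\tau_E$. Then $b_E=qb_{\Phi E}$ and $\bar\phi_{\rho\omega}=q\bar\phi_\omega$. Hence $y_{\rho\omega}=y_\omega$.
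- **Type II:** $\widetilde G_E$ induces $\tau_E$ but $\Delta_s$ does not; that is, $E$ is critical. Then $b_E=b_{\Phi E}$ and $\bar\phi_{\rho\omega}=q\bar\phi_\omega$. Hence $y_{\rho\omega}=qy_\omega$.
- **Type III:** $\widetilde G_E$ does not induce $\tau_E$. Then $b_E=b_{\Phi E}$ and $y_{\omega'}=\sum_{\rho\omega=\omega'}y_\omega$.

Let $c_E$ be the number of critical subgroups contained in $E$, so that $h=\max_E c_E$. Applying these relations along the chain from $D$ to $E$ gives $y_\omega\in q^{c_E}I$ for all $\omega\in\Omega_D$. By (5),
$$z_{s,D}=-\frac{|s^\Delta|}{b_D}\sum_{\omega\in\Omega_D}y_\omega .$$
Choosing $E$ with $c_E=h$ proves (a).

### Step 4. Proof of (b)

Call $w:\Omega\to\mathbb Q$ a *weight* if it satisfies the relations (5) with $w$ in place of $\phi$. Write each regular element uniquely as $sx$, with $q'$-part $s$ and $q$-part $x$. Given a weight, put
$$\hat w(sx)=\sum_\lambda w(s,E,\lambda)\lambda(x)^{-1},$$
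where $E$ is any cyclic $q$-subgroup of $C_G(s)$ containing $x$. By the relations, every choice of $E$ gives the same value as $E=\langle x\rangle$.

By orthogonality, the functional $\ell(f)=\sum_g\hat w(g)f(g)$ satisfies $\ell(\phi_\omega)=w(\omega)$. If $w$ is $\widetilde G$-invariant, then
$$\ell(y_\omega)=|G|\,|\Delta\omega|\,w(\omega).\tag{9}$$

If $D=1$, put $w(s',E,1)=1/(|G||s^\Delta|)$ for $s'$ in the $\widetilde G$-orbit of $s$ and all $E$, and put $w=0$ elsewhere. This is an invariant weight, and (7) and (9) give (b).

Now let $D\ne1$, and put $t=q^h/(|G|b_D)$. For $E$ of type III, the image of $\widetilde G_E$ in $\mathrm{Aut}(E/\Phi D)$ meets $\langle\tau_E\rangle$ trivially. It therefore acts freely on $\Omega_{\Phi E}$, so $\rho$ has a $\widetilde G_E$-equivariant section $\sigma_E$. Choose one for a representative of each $\widetilde G_D$-orbit of such $E$, and transport it over the orbit. This is consistent because the stabilizer of $E$ in $\widetilde G_D$ is $\widetilde G_E$.

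Define $w_0$ by recursion on $E\ge D$:

- On $\Omega_D$, put $w_0=t$.
- For $E$ of type I or II, put $w_0(\omega)=w_0(\rho\omega)/q$ on $\Omega_E$.
- For $E$ of type III, put $w_0(\sigma_E\omega')=w_0(\omega')$, and $w_0=0$ on the rest of $\Omega_E$.
- For all $E\ge D$, put $w_0(s,E,1)=-(q-1)t$.
- On all other triples, put $w_0=0$.

We check the relation (5) for $(s,E,\mu)$. If $E\not\ge D$, all terms vanish. If $E=D$, the only nontrivial relation is $0=-(q-1)t+(q-1)t$. If $E>D$ and $\mu\ne1$, every extension of $\mu$ has the same kernel as $\mu$, so the relation holds by construction. If $E>D$ and $\mu=1$, the nontrivial extensions have kernel $\Phi E\ne\Phi D$ and contribute zero. Thus $w_0$ is a weight, and it is $\widetilde G_D$-invariant by construction.

Put $w=\sum_{\gamma\in\widetilde G/\widetilde G_D}\gamma w_0$. This is an invariant weight. The summands have disjoint supports, since a cyclic group has at most one subgroup of order $|D|$.

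By (9) and the three cases of Step 3, $\ell(y_\omega)\in\{0,q^{h-c_E}\}$ for $\omega\in\Omega_E$. Moreover, $\ell(y_{s',E',1})$ equals
$$\kappa=-(q-1)\,q^h\,|s^\Delta|/b_D\ \in q^h\mathcal O^\times$$
if $E'$ has a subgroup $D'$ with $(s',D')$ in the orbit of $(s,D)$, and is zero otherwise. Up to the action of $\widetilde G$, these are the only generators on which $\ell$ can be nonzero. So $\ell(I)\subseteq\mathcal O$.

Finally, (7) shows that $\ell(z_{s',D'})$ is $\kappa$ on the orbit of $(s,D)$ and zero elsewhere. This proves Lemma 3.1 and Theorem B. ∎

## 4. Upper bounds

Again let $\operatorname{char}k=p$. We use the following standard facts about a subquotient $W$ of $G$ (see [Se, Part III]). Put $k'=k(\mu_m)$.

- The Cartan map $K_0(kW)\to G_0(kW)$ commutes with induction and becomes an isomorphism after inverting $p$.
- The field $k'$ is a splitting field. Since Schur indices are trivial, $K_0(kW)=K_0(k'W)^\Delta$.
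- The Brauer character table is invertible over $\mathcal O'=\mathbb Z_p[\mu_m]$. The projective indecomposable characters are dual to the irreducible Brauer characters.

**Proposition 4.1.** *(a) $d_k(G)$ annihilates $\mathrm{Cok}(\mathcal H)$.*

*(b) $\mathrm{Cok}(\mathcal D_q)_{(q)}=0$ for every prime $q$.*

*Proof.* We localize at a prime $q$ and treat the summand of (4) indexed by $Q$. Put $N=N_G(Q)$ and $W=N/Q$.

**Case $q\ne p$.** By the Cartan isomorphism we may replace $K_0$ by $G_0$. The induced classes then form an ideal, so it suffices to consider the unit.

(a) By Mackey's formula, $a_k(G)\cdot1\in I_k(N)$. Inflation $G_0(kW)\to G_0(kN)$ is an isomorphism, since $Q$ acts trivially on simple modules. A class induced from a cyclic $p'$-subgroup $C\le N$ is also induced from $QC$, and $G_0(k[QC])$ is inflated from the cyclic group $QC/Q$. Hence $a_k(G)\cdot1\in I_k(W)$. Preimages of cyclic subgroups of $W$ lie in $\mathcal H$, and $v_q(a_k(G))=v_q(d_k(G))$ by Theorem B.

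(b) Let $K/\mathbb Q_p$ be the unramified extension with residue field $k\cap\mathbb F_p(\mu_m)$. Its Galois group on $\mu_m$ is $\Delta$. The Witt–Berman theorem [Se, §12.6] says that the unit of $G_0(KW)_{(q)}$ is induced from subgroups $\langle c\rangle\rtimes S$. Here $c$ has order prime to $q$, and $S$ is a $q$-group acting on $\langle c\rangle$ through $\mathrm{Gal}(K(\mu_{|c|})/K)$.

Modulo the $p$-part of $\langle c\rangle$, such a subgroup is $k$-elementary for $q$. So its preimage in $N$ lies in $\mathcal D_q$. Reducing the relation modulo $p$ and extending scalars to $k$ proves (b).

**Case $q=p$.** The third fact shows that $\mathcal O'\otimes K_0(k'W)$ has the basis
$$\beta_{W,s}=|C_W(s)|\cdot1_{\text{class of }s},$$
indexed by the regular classes. The group $\Delta$ permutes this basis. So the orbit sums $B_{W,s}$ form a basis of $\mathcal O'\otimes K_0(kW)$.

The sum $B_{W,s}$ has $|s^\Delta|/\nu_W(s)$ terms, and $\mathrm{Ind}_J^W\beta_{J,s}=\beta_{W,s}$ for $s\in J\le W$. Therefore
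$$\mathrm{Ind}_J^W B_{J,s}=\frac{\nu_W(s)}{\nu_J(s)}\,B_{W,s}.\tag{10}$$

(a) Taking $J=\langle s\rangle$ shows that $\nu_W(s)B_{W,s}$ is induced from a cyclic subgroup. Let $\tilde s\in N$ be a regular lift of $s$. By the Schur–Zassenhaus theorem, regular elements in the same coset of $Q$ are conjugate. So if $s^\delta$ is conjugate to $s$ in $W$, then $\tilde s^\delta$ is conjugate to $\tilde s$ in $G$. Hence $\nu_W(s)$ divides $\nu_G(\tilde s)$, and (1) gives the bound.

(b) Take $J=\langle s\rangle S$, where $S$ is a Sylow $p$-subgroup of $\{g\in W:gsg^{-1}\in s^\Delta\}$. Then $J$ is $k$-elementary for $p$, and the coefficient in (10) is prime to $p$. ∎

## 5. Lower bounds and the proofs of Theorems A and C

The next lemma uses the Brauer quotient. Only its additivity and its behaviour under induction are needed, so the modules need not have trivial source.

**Lemma 5.1.** *Let $Q$ be a normal $p$-subgroup of $H\le G$, with $H/Q=\langle s\rangle\rtimes S$ $k$-elementary for $q$. Let $H_0$ be the preimage of $\langle s\rangle$. Suppose that*
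$$e[R]=\sum_J\mathrm{Ind}_J^Hx_J\quad\text{in }A(RH),$$
*and that $q^r$ divides $[H:J]$ for every $J$ in the sum that contains $H_0$. Then $q^r\mid e$.*

*Proof.* Tensoring with $k$, we may assume $R=k$. For a $kH$-module $L$, let $\theta(L)$ be the Brauer character at $s$ of the $k[H/Q]$-module
$$L(Q)=L^Q\Big/\sum_{Q'<Q}\mathrm{tr}_{Q'}^QL^{Q'}.$$
Then $\theta$ is additive on $A(kH)$, and $\theta(k)=1$.

Let $L$ now be a $kJ$-module. If $Q\not\le J$, the restriction of $\mathrm{Ind}_J^HL$ to $Q$ is a sum of modules induced from proper subgroups. Its Brauer quotient is then zero. If $Q\le J$, then $Q$ preserves each summand $g\otimes L$, so
$$(\mathrm{Ind}_J^HL)(Q)=\mathrm{Ind}_{J/Q}^{H/Q}\big(L(Q)\big).$$

All conjugates of $s$ lie in $s^\Delta$, and the Brauer character $\chi$ of $L(Q)$ is $\Delta$-invariant. So $\theta(\mathrm{Ind}_J^HL)$ equals $[H:J]\chi(s)$ if $J\supseteq H_0$, and is zero otherwise. Hence $e/q^r$ is an algebraic integer. ∎

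**Proposition 5.2.** *If $e[R]\in A(RG)$ is a sum of classes induced from $\mathcal H$, then $d_k(G)\mid e$.*

*Proof.* Let $q\ne p$, and let $H=P\rtimes C$ be hypoelementary, with $P=O_p(H)$. The projective cover of a simple $kH$-module $L$ is $\mathrm{Ind}_C^H\mathrm{Res}^H_CL$. By the Cartan isomorphism, $G_0(kH)_{(q)}$ is therefore induced from $C$. Mapping the given relation to $G_0(kG)$ yields $e\cdot1\in I_k(G)_{(q)}$. By Theorem B, $v_q(e)\ge v_q(d_k(G))$.

For the prime $p$, let $s$ be regular and let $S$ be a Sylow $p$-subgroup of $N(s)$. Put $H=\langle s\rangle S$ and $Q=C_S(s)$. Then $H/Q$ is $k$-elementary for $p$, with $H_0=\langle s\rangle\times Q=C_H(s)$. The index $[H:H_0]$ is the $p$-part of $\nu_G(s)$.

If $H_0\le J\le H$ and $J$ is hypoelementary, its normal Sylow $p$-subgroup commutes with the normal subgroup $\langle s\rangle$. Hence $J=H_0$. Restrict the relation to $H$ by Mackey's formula. Lemma 5.1 gives $v_p(e)\ge v_p(\nu_G(s))$. ∎

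**Proof of Theorem A.** Propositions 4.1(a) and 2.1 show that $d_k(G)$ is a denominator in all the stated cases.

Let $e_K$ and $e_A$ be the exponents of the induction cokernels for $K_0(R\Gamma_G)$ and $A(RG)$. Propositions 5.2, 2.1 and 4.1(a) give, in turn,
$$d_k(G)\mid e_A\mid e_K\mid d_k(G).$$
Free modules are induced from $p$-subgroups, which lie in $\mathcal H$. So $\widetilde K_0$ has the same cokernel as $K_0$. Finally, $K_0(R\Gamma_-)$ is a Mackey functor summand of $K_n(R[t_1^{\pm1},\dots,t_n^{\pm1}]\Gamma_-)$, which gives the last case. ∎

**Proof of Theorem C.** Proposition 4.1(b) gives $1\Rightarrow3$. If 3 holds, the finitely generated group $\mathrm{Cok}(\mathcal X)$ is annihilated by an integer prime to $q$. Proposition 2.1 then gives 2 and 4. The implication $2\Rightarrow3$ is immediate.

Suppose 4 holds, so that $e[R]$ is induced from $\mathcal X$ for some $e$ prime to $q$. Suppose there is $H\in\mathcal D_q\setminus\mathcal X$. Restricting to $H$ expresses $e[R]$ through classes induced from proper subgroups of $H$. Those containing $H_0$ have index divisible by $q$. Lemma 5.1 gives $q\mid e$, a contradiction. So $4\Rightarrow1$. ∎

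## 6. Examples

**The optimal denominator is not $m_p(G)$.** The values of $m_p$ below come from [O1, Theorem 4].

For $G=(\mathbb Z/q)^r$ with $q\ne p$ and $r\ge2$, we have $h=0$ and $u(1,D)=q$ for $D\ne1$. Hence $d_k(G)=q^{r-1}$, whereas $m_p(G)=q$.

For $G=S_3$ and $k=\mathbb F_7$, all $k$-Dress subgroups are cyclic. Hence $d_k(G)=1$, whereas $m_7(G)=2$. Here $\mathcal H$ is the family of all proper subgroups. So the suggestion in [HY] also fails if it is read as concerning induction of arbitrary modules from proper subgroups.

**The prime $p$ can occur.** The formula gives $d_{\mathbb F_2}(S_3)=2$ and $d_{\mathbb F_4}(S_3)=1$.

**The term $h$ can have an arbitrarily large effect.** Let $q\ne p$ be odd and $n\ge2$. Let $V=(\mathbb Z/q^n)^n$, and let $G=V\rtimes U$, where $U$ is the group of scalars congruent to $1$ modulo $q$. Put $j=v_q(p^{q-1}-1)$. We claim that
$$d_{\mathbb F_p}(G)=|G|\big/q^{\min(n,j)}.$$

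Here $s=1$, and by (2) we must minimize
$$\eta(D)=v_q[G:N_G(D)]+v_q(u(1,D))+h(1,D).$$
The number $u(1,D)$ is divisible by $|D|$, since each cyclic $E>D$ has a multiple of $|D|$ generators. The group $\Delta$ induces $\tau_E$ exactly when $[E:D]\ge q^j$.

- If $D=1$, then $\eta(D)=v_q|G|\ge n$.
- If $D\not\le V$, a generator of $D$ acts on $V$ by a scalar $c\ne1$. An element $v\in V$ normalizes $D$ only if $(c-1)v\in D\cap V$. The group $(c-1)V$ has rank $n$ and $D\cap V$ is cyclic. So $[G:N_G(D)]\ge q^{n-1}$, and $\eta(D)\ge n$.
- If $D\le V$ has order $q^i>1$, it lies in a cyclic subgroup of $V$ of order $q^n$. Scalars induce every $\tau_E$ along this chain. So $h(1,D)\ge\min(n-i,j-1)$, and $\eta(D)\ge\min(n,j)$.

Equality holds when $D\le V$ has order $q$. Such a $D$ is central, and $h(1,D)=\min(n-1,j-1)$ because $G$ has exponent $q^n$. The elements $x$ with $\langle x\rangle>D$ form a union of cosets of the central subgroup $q^{n-1}V$. So $u(1,D)\equiv q\pmod{q^n}$, which proves the claim.

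The same calculation, with $j=1$ and $j=\infty$ respectively, gives $a_{\mathbb Q}(G)=|G|/q$ and $a_{\mathbb C}(G)=|G|/q^n$. The first agrees with Lam's value. The ratio of the rational and complex Artin exponents is therefore unbounded among $q$-groups, for each fixed odd prime $q$.
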